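# On Boundaries of Invariant ε-neighbourhoods in Every Dimension: Regularity, Stability, and Finitely Many Changes of Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal invariant sets of a diffeomorphism $f$ with additive noise of radius $\varepsilon$ are $\varepsilon$-neighbourhoods of their own images. We show that in every dimension, and in almost every one-parameter family, these sets change their ambient isotopy type only finitely many times, and are Lipschitz domains outside a finite set of parameters. No hyperbolicity, contraction or boundary regularity is assumed. At each exceptional parameter, the sets either jump on one side or have exactly one critical point. In the plane, it follows that the chain singularities of Lamb, Rasmussen and Timperi do not occur at any parameter of a typical family. We also show that stability of the isotopy type is open and dense. The proofs combine a dynamical decoupling argument with a volume bound for ordered families of wave fronts.

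## 1. Introduction

### 1.1. Motivation

For a compact set $E\subset\mathbb R^d$, write $d_E=\operatorname{dist}(\cdot,E)$ and $E_\varepsilon=\{d_E\le\varepsilon\}$. Consider the random difference equation
$$p_{j+1}=f(p_j)+\text{noise},$$
with independent noise distributed uniformly on a ball of radius $\varepsilon$. Its ergodic stationary measures are supported on the minimal solutions of
$$M=f(M)_\varepsilon ,$$
see [LRR, ZH].

Lamb, Rasmussen and Timperi [LRT] divided the boundary singularities of planar $\varepsilon$-neighbourhoods into eight types. They presented this as a first step towards understanding how minimal invariant sets change in generic families. They asked which singularities are typical in this setting, and whether there is an approach that does not depend on the dimension.

There are two obstacles. First, arbitrary $\varepsilon$-neighbourhoods can be badly behaved: in $\mathbb R^4$, the level sets of $d_E$ can fail to be manifolds for a set of radii of positive measure [Fe]. Second, $M$ is defined only implicitly. Its boundary need not be piecewise smooth, and it can depend discontinuously on $f$, so the usual transversality theorems do not apply. We show that a finiteness theorem holds nevertheless.

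### 1.2. Main results

Fix $d\ge2$ and put $k=2d+1$. Fix a nonempty compact set $\Omega\subset\mathbb R^d$ and a closed ball $\mathbb B$ containing $\Omega$ in its interior. A *system* is a pair $\sigma=(f,\varepsilon)\in C^1(\mathbb B,\mathbb R^d)\times(0,\infty)$ with
$$\det Df\neq0\ \text{ on }\Omega,\qquad f(\Omega)_\varepsilon\subset\operatorname{int}\Omega .$$
A nonempty compact set $N\subset\Omega$ is *invariant* if $N=f(N)_\varepsilon$, and *minimal* if it contains no other invariant set. Minimal sets are disjoint and contain $\varepsilon$-balls, so there are finitely many. We write $M(\sigma)$ for their union. Two systems have the same *isotopy type* if an ambient isotopy of $\mathbb R^d$ carries the minimal sets of one onto those of the other.

Let $\Pi_E(x)$ be the set of points of $E$ nearest to $x$. The *critical points* of an invariant set $N$ are the elements of
$$Z(N)=\{x:\ d_{f(N)}(x)=\varepsilon,\ \ x\in\operatorname{conv}\Pi_{f(N)}(x)\}.$$
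Away from $Z(N)$, the boundary of $N$ is a Lipschitz hypersurface. By a *Lipschitz domain* we mean the closure of a bounded open set with Lipschitz boundary, not necessarily connected.

A *family* is a path of systems $(f_\mu,\varepsilon_\mu)$, $\mu\in[0,1]$, which is continuous into $C^k\times\mathbb R$ and Lipschitz into $C^0\times\mathbb R$.

To define "almost every", we fix one random perturbation, to be used for all families. Choose a countable set $\mathcal X\subset C_c^\infty(\mathbb R^d)$ with the following property: whenever a compact set $K$ lies in an open set $W$, some $\chi\in\mathcal X$ equals $1$ on $K$ and is supported in $W$. Enumerate as $\varphi_1,\varphi_2,\dots$ all products of a function in $\mathcal X$, a monomial and a coordinate vector. Choose positive numbers $c_0,c_1,\dots$, as small as desired, with $\sum_{j\ge1}c_j\|\varphi_j\|_{C^j}<\infty$. Let
$$\omega=\sum_{j\ge1}\xi_j\varphi_j,\qquad \xi_j\in[-c_j,c_j],\qquad s\in[-c_0,c_0],$$
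where $s$ and the $\xi_j$ are independent and uniformly distributed. The perturbation $(\omega,s)$ is smooth and does not depend on $\mu$. It is *admissible* if
$$\sigma_\mu=(f_\mu+\omega,\ \varepsilon_\mu+s)$$
is a system for every $\mu$. All small perturbations are admissible. We write $M_\mu=M(\sigma_\mu)$.

Our first main result is the following.

**Theorem 1.** *For every family and almost every admissible $(\omega,s)$, there is a finite set $\mathcal B\subset[0,1]$ with the following properties.*

1. *For $\mu\notin\mathcal B$, the set $M_\mu$ has no critical points. Every minimal set is then a Lipschitz domain, and the closure of its complement has positive reach.*
2. *The isotopy type of $\sigma_\mu$ is constant on each component of $[0,1]\setminus\mathcal B$.*

The second result applies to all parameters, including those in $\mathcal B$.

**Theorem 2.** *For every family and almost every admissible $(\omega,s)$, the following hold at every $\mu\in[0,1]$.*

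1. *The map $\mu\mapsto M_\mu$ has one-sided limits in the Hausdorff metric, and is continuous from at least one side.*
2. *The set $M_\mu$ has at most one critical point.*
3. *Only finitely many components of $\mathbb R^d\setminus M_\mu$ have closure disjoint from $Z(M_\mu)$.*

*If $d=2$, then $\partial M_\mu$ has no chain singularities (types S6–S8 of [LRT]).*

The isotopy type is locally constant wherever $M_\mu$ is continuous and has no critical points. Every change of type is therefore a one-sided jump or a passage through a single critical point. In the plane, the only singularities for $\mu\notin\mathcal B$ are wedges and shallow singularities (types S1, S4, S5). For $\mu\in\mathcal B$ there is at most one further singularity, of type S2 or S3.

Call a system *stable* if all pairs in some $C^0\times\mathbb R$-neighbourhood of it have the same isotopy type and their minimal sets have no critical points.

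**Theorem 3.**

1. *Let $f\in C^k$, and let $I$ be a compact interval such that $(f,\varepsilon)$ is a system for all $\varepsilon\in I$. For almost every $\omega$ preserving this property, the conclusions of Theorem 1 hold for $(f+\omega,\varepsilon)$, with $\varepsilon\in I$ as the parameter.*
2. *Fix $\varepsilon>0$ and $1\le r\le\infty$. Stability is open and dense among the $C^r$ maps $f$ for which $(f,\varepsilon)$ is a system.*

### 1.3. Context

**The geometric approach.** Ferry [Fe] and Fu [Fu] showed that $\partial E_\varepsilon$ is a Lipschitz manifold for almost every radius when $d\le3$. Even in the plane there can be uncountably many exceptional radii [Fe, RZ]. The classification in [LRT] covers all radii in the plane. For generic smooth surfaces and submanifolds, the distance function has finitely many critical points [SYM, ACD]. These last results concern one smooth set that can be perturbed freely.

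**The dynamical approach.** Zmarrou and Homburg [ZH] proved that generic families of random diffeomorphisms of the circle have finitely many bifurcations. This is the closest predecessor of Theorem 1. For continuous time, Homburg and Young [HY] classified codimension-one bifurcations in dimensions one and two. In arbitrary dimension, [LRR] describes the possible discontinuities of minimal sets, and [KL+] proves persistence of $C^2$ boundaries under normal hyperbolicity. Persistent non-smooth boundaries are observed numerically in [LRTe]. We know of no earlier finiteness theorem for maps in dimension two or more.

**Ideas used from elsewhere.** Our notion of typicality follows [HSY, KH]. Lemma 2.1 is a standard fact about distance functions [Gr, CCL], and Lemma 3.1 is a non-smooth form of the boundary map of [KL+]. Lemma 4.1 uses a change of coordinates in the spirit of Minty [Mi]. Its covering argument is related to the cap covering of Ewald, Larman and Rogers [ELR], which Pokorný and Rataj [PR] applied to non-smooth transversality. As in [AL, GS], we handle colliding points by Kergin interpolation.

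### 1.4. Structure of the paper

Section 2 treats regular radii and limits of minimal sets. Section 3 shows that the points which produce a critical point can be moved without feedback from the dynamics. Section 4 contains the main estimate, which involves no dynamics. It implies that a parameter interval of length $\delta$ contains a critical configuration with probability $O(\delta)$. Theorem 1 is deduced in Section 5, and Theorems 2 and 3 in Section 6.

### 1.5. Outlook

Theorem 1 counts changes of isotopy type. It does not bound the number of small jumps that preserve this type, which are also bifurcations in the sense of [LRR]. We also do not prove that the critical point in Theorem 2 has a Morse normal form. Both questions are left open.

## 2. Regular Radii and Minimal Invariant Sets

In this section we describe how $\varepsilon$-neighbourhoods and minimal sets behave under limits. Lemmas 2.1–2.3 require only continuity of the maps involved. Convergence of compact sets always refers to the Hausdorff metric.

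### 2.1. Regular radii

We call $\varepsilon>0$ *regular* for $E$ if $x\notin\operatorname{conv}\Pi_E(x)$ whenever $d_E(x)=\varepsilon$. In this case $\overline{\mathbb R^d\setminus E_\varepsilon}$ has positive reach [Fu, Theorem 4.1].

**Lemma 2.1 (Persistence of regular radii).** *Let $\varepsilon$ be regular for $E$, and let $(E',\varepsilon')$ be sufficiently close to $(E,\varepsilon)$. Then $\varepsilon'$ is regular for $E'$, and $E'_{\varepsilon'}$ is a Lipschitz domain. An ambient isotopy carries $E_\varepsilon$ onto $E'_{\varepsilon'}$, and it tends to the identity as $(E',\varepsilon')\to(E,\varepsilon)$.*

*Proof.* Let $H=\{d_E=\varepsilon\}$. Separation of convex sets and a partition of unity give a smooth, compactly supported vector field $X$ with $X(x)\cdot(x-y)>0$ for $x\in H$ and $y\in\Pi_E(x)$. By compactness there are $c>0$ and a neighbourhood $U$ of $H$ such that, for all $E'$ close to $E$,
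$$X(x)\cdot\frac{x-y}{|x-y|}\ge c\qquad(x\in U,\ y\in\Pi_{E'}(x)).$$
This gives regularity. It also shows that, in $U$, the function $d_{E'}$ increases at a definite rate in all directions close to $X$. Its level sets there are therefore locally Lipschitz graphs.

The flow of $X$ identifies a neighbourhood of $H$ with a collar $H\times[-T,T]$. For close $(E',\varepsilon')$, the function $d_{E'}-\varepsilon'$ has the sign of $d_E-\varepsilon$ outside the collar. It has exactly one zero on each collar line, at a small time that depends continuously on the line. Sliding along these lines gives the isotopy. ∎

The same argument applies locally. Near a point $x\notin\operatorname{conv}\Pi_E(x)$, the level set of $d_E$ is a Lipschitz graph, with smaller values on one side and larger values on the other.

### 2.2. Limits of minimal sets

For a system $\sigma=(f,\varepsilon)$, put
$$F(A)=\bigcup_{p\in A}\overline{B_\varepsilon(f(p))},\qquad G(A)=\bigcup_{p\in A}B_\varepsilon(f(p)),\qquad R(q)=\bigcup_{j\ge1}G^j(\{q\}).$$
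For compact $A$, the open set $G(A)$ is dense in $F(A)$. By Zorn's lemma, every nonempty compact $A\subset\Omega$ with $F(A)\subset A$ contains a minimal set.

The *cost* of a chain $p_0,\dots,p_l$, where $l\ge1$, is $\max_j|p_{j+1}-f(p_j)|$. Let $c_f(q,q')$ be the infimum of the costs of chains in $\Omega$ from $q$ to $q'$. Then
$$q'\in R(q)\iff c_f(q,q')<\varepsilon,\qquad |c_f-c_g|\le\|f-g\|_{C^0}. \tag{2.1}$$

**Lemma 2.2 (Reachable sets).** *Every $R(q)$ contains $G(M)$ for some minimal set $M$. If $q$ belongs to a minimal set $M$, then $R(q)=G(M)$.*

*Proof.* We have $G(\overline{R(q)})=G(R(q))\subset R(q)$. Thus $F$ maps $\overline{R(q)}$ into itself, so $\overline{R(q)}$ contains a minimal set $M$, and $G(M)\subset R(q)$. If $q$ belongs to a minimal set $M'$, then $R(q)\subset G(M')$. This forces $M=M'$. ∎

Fix a countable dense set $\mathcal D\subset\Omega$.

**Lemma 2.3 (Convergence of minimal sets).** *Let $\sigma'=(f',\varepsilon')$ tend to $\sigma$ along a sequence or a path. Suppose that, for each $q,q'\in\mathcal D$, the truth value of $c_{f'}(q,q')<\varepsilon'$ is eventually constant.*

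*Then there are $q_1,\dots,q_l\in\mathcal D$ such that the minimal sets of $\sigma'$ are eventually the distinct sets $\overline{R_{\sigma'}(q_i)}$. They converge to pairwise disjoint invariant sets of $\sigma$. If the eventual truth values are those of $\sigma$, the limits are the minimal sets of $\sigma$.*

*Proof.* Choose a finite set $\mathcal D_0\subset\mathcal D$ meeting every ball of radius $\varepsilon/2$ contained in $\Omega$. By Lemma 2.2, a point $q\in\mathcal D_0$ lies in $G(M)$ for some minimal $M$ exactly when
$$q\in R(q')\quad\text{for all }q'\in\mathcal D_0\cap R(q).$$
Two such points belong to the same minimal set exactly when one is reachable from the other. Only finitely many truth values are involved, so this gives the points $q_i$.

Let $N$ and $N'$ be subsequential limits of $\overline{R_{\sigma'}(q_i)}$. Both are invariant for $\sigma$. A point of $\mathcal D\cap G(N)$ belongs to $R_{\sigma'}(q_i)$ for all late terms of the first subsequence. By hypothesis it then does so eventually along the whole sequence or path, and hence lies in $N'$. Density gives $N\subset N'$, and symmetry gives equality.

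If two limits had a common point $p$, then $f(p)$ would eventually belong to two different minimal sets. So the limits are disjoint.

Finally, suppose that the eventual truth values are those of $\sigma$. The same $q_i$ then label the minimal sets of $\sigma$. The argument above gives $\mathcal D\cap G(N)\subset R_\sigma(q_i)$ and $\mathcal D\cap R_\sigma(q_i)\subset N$. Hence $N=\overline{R_\sigma(q_i)}$. ∎

Here and below, the exceptional sets of perturbations are analytic sets, so Fubini's theorem applies to them.

**Proposition 2.4 (One-sided limits).** *For every family and almost every admissible $(\omega,s)$, the hypothesis of Lemma 2.3 holds as $\mu$ tends to any $\mu_0$ from either side. On at least one side, the eventual truth values are those at $\mu_0$.*

*Proof.* Fix $\omega$ and consider the countably many Lipschitz functions
$$h(\mu)=c_{f_\mu+\omega}(q,q')-\varepsilon_\mu,\qquad q,q'\in\mathcal D.$$
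By the one-dimensional area formula, for almost every $s$, each set $h^{-1}(s)$ is a finite subset of $(0,1)$ on which $h'$ exists and is nonzero. This proves the first assertion.

A point at which two of these functions agree but have different derivatives is isolated in their coincidence set. There are only countably many such points. For almost every $s$, all functions with $h(\mu_0)=s$ therefore have the same derivative at $\mu_0$. On one side of $\mu_0$, each of them is eventually larger than $s$. On that side, each inequality $h<s$ eventually has its truth value at $\mu_0$. ∎

## 3. Critical Points of Invariant Sets

A perturbation of $f$ usually changes the whole invariant set. In this section we show that the predecessors of critical points are an exception, because all their successors lie in the interior after two steps.

For an invariant set $N$ and $x\in Z(N)$, put
$$P_x=\{p\in N:|f(p)-x|=\varepsilon\},\qquad P=\bigcup_{x\in Z(N)}P_x .$$
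These sets are compact.

**Lemma 3.1 (Predecessors of critical points).** *The sets $P_x$ are pairwise disjoint, and*
$$P\cap G(N)=\varnothing,\qquad F(P)\cap P=\varnothing,\qquad F^2(P)\subset G(N).$$

*Proof.* Suppose $p\in N$ and $z\in F(\{p\})\setminus G(N)$. Take any $y\in f(N)$ with $|p-y|\le\varepsilon$. On the ball $\overline{B_\varepsilon(y)}\subset N$, the function $|z-f(\cdot)|^2$ attains its minimum $\varepsilon^2$ at $p$. Its gradient there is nonzero. Hence $|p-y|=\varepsilon$ and
$$Df(p)^{\mathsf T}(z-f(p))\ \text{ is a positive multiple of }\ p-y.$$
This relation determines $z$ from $y$, and $y$ from $z$.

Consequently $F(\{p\})\setminus G(N)$ has at most one point. It is empty if $p\in G(N)$. It is also empty if $p\in Z(N)$, because then $p$ has at least two nearest points in $f(N)$.

For $p\in P_x$, this set equals $\{x\}$. Thus the $P_x$ are disjoint, and $P$ misses $G(N)\cup Z(N)$. Moreover, $F(P)\subset G(N)\cup Z(N)$, and $F$ maps this union into $G(N)$. ∎

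Let $S\subset\Omega$ be compact and nonempty, and let $W\subset\Omega\setminus S$ be open. For a continuous map $g$ and $p\in W$, let $u_g(p)$ be the infimum of the $g$-costs of chains with
$$p_0\in S,\qquad p_0,\dots,p_{l-1}\in\Omega\setminus W,\qquad p_l=p.$$
The function $u_g(p)$ is $1$-Lipschitz in $p$ and in $g\in C^0$. It *does not depend on the values of $g$ in $W$*.

A *rational* open or compact set is a finite union of open or closed balls, respectively, with rational centres and radii.

**Proposition 3.2 (Decoupling).** *Let $N$ be invariant for a system $\sigma$. There are a rational compact set $S$ and a rational open set $W$, with $P\subset W\subset\Omega\setminus S$, such that*
$$G_{\sigma'}(M(\sigma'))\cap W=\{u_g<\varepsilon'\} \tag{3.1}$$
*whenever $\sigma'=(g,\varepsilon')$ is sufficiently $C^0$-close to $\sigma$ and $M(\sigma')$ is sufficiently close to $N$.*

*Proof.* Choose $S\subset G(N)$ with $f(N)\cup F^2(P)\subset\operatorname{int}S$. By Lemma 3.1, we can choose $W\supset P$ with
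$$\overline W\subset\Omega\setminus S,\qquad F(\overline W)\cap\overline W=\varnothing,\qquad F^2(\overline W)\subset\operatorname{int}S .$$
For close $\sigma'$ and $M=M(\sigma')$, the last two relations persist, and $g(M)\subset S\subset G_{\sigma'}(M)$. Since $S\subset M$, the right side of (3.1) is contained in the left.

Conversely, let $p\in G_{\sigma'}(M)\cap W$. Since $g(M)\subset S$, the set $S$ meets every minimal set. Lemma 2.2 gives a chain $p_0,\dots,p_l=p$ from $S$ with cost less than $\varepsilon'$. If it visits $W$ before its endpoint, let $p_j$ be the last such visit. Then $p_{j+1}\notin W$ and $p_{j+2}\in S$, so $j+2<l$. The subchain starting at $p_{j+2}$ shows that $u_g(p)<\varepsilon'$. ∎

## 4. A Volume Estimate for Critical Configurations

In this section we bound the measure of the perturbations for which an increasing family of sets produces a critical point. The sets are arbitrary, and only their ordering is used.

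### 4.1. Ordered fronts

We regard $\gamma=(t,e,b)\in\mathbb R^m\times\mathbb R^m\times\mathbb R$ as the point $\pi(\gamma)=(t,b)$ together with a hyperplane through it with normal $(e,1)$. Put $\zeta=(t,e)$ and
$$\tau(\gamma,\gamma')=b'-b+\tfrac12(e+e')\cdot(t'-t).$$
Throughout, $\Delta$ denotes a primed quantity minus the corresponding unprimed one. For a set, $|\cdot|$ denotes Lebesgue outer measure.

**Lemma 4.1 (Total volume of ordered fronts).** *Let $Q$ be a quadratic form on $\mathbb R^{2m}$ which is positive definite on a Lagrangian subspace. Let $\Gamma_1,\dots,\Gamma_l$ be subsets of a fixed bounded set in $\mathbb R^{2m+1}$. Suppose that*
$$\tau(\gamma,\gamma')\ge Q(\Delta\zeta)\qquad(\gamma\in\Gamma_i,\ \gamma'\in\Gamma_j,\ i<j).$$
*Then $\sum_j|\pi(\Gamma_j)|\le C$, where $C$ depends only on $Q$ and the bounded set.*

*Proof. Step 1: Coordinates.* The symplectic group acts transitively on Lagrangian subspaces. We may therefore choose linear coordinates $(X,Y)$ on $\mathbb R^{2m}$ in which the given subspace is $\{X=0\}$ and
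$$Y'\cdot X-Y\cdot X'=e\cdot t'-e'\cdot t.$$
Then $Q\ge c|Y|^2-C|X|^2$ for some $c>0$. With $H=b+\frac12e\cdot t+\frac12X\cdot Y$, we have $\tau=\Delta H-\frac12(Y+Y')\cdot\Delta X$. After a change of constants, the hypothesis gives
$$\Delta H-Y\cdot\Delta X\ge c|\Delta Y|^2-C|\Delta X|^2 .$$

For $z\in\mathbb R^m$, put $h_\gamma(z)=H+Y\cdot(z-X)$. Then
$$h_{\gamma'}(z)-h_\gamma(z)\ge c|\Delta Y|^2-C|\Delta X|^2-|\Delta Y||z-X'|.$$
Hence there is a constant $\Lambda>0$ such that
$$h_\gamma(z)-\Lambda|z-X|^2\le h_{\gamma'}(z)+\Lambda|z-X'|^2 \tag{4.1}$$
for all $z$, whenever $\gamma$ belongs to an earlier set than $\gamma'$.

*Step 2: Envelopes.* Let $\Psi_0$ be a constant lying below $h_\gamma+\Lambda|\cdot-X|^2$ for all $\gamma$ in the bounded set. Let $\Psi_j$ be the supremum of $\Psi_0$ and of the functions $h_\gamma-\Lambda|\cdot-X|^2$ with $\gamma\in\Gamma_1\cup\dots\cup\Gamma_j$. The $\Psi_j$ increase with $j$ and are uniformly bounded, and each $\Psi_j+\Lambda|\cdot|^2$ is convex.

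Fix $j$ and put $\Psi=\Psi_{j-1}-1/l$. For $\gamma\in\Gamma_j$, define $\rho>0$ by
$$\rho^2=H-\Psi(X).$$
By (4.1), $1/l\le\rho^2\le C$. The convex function $\psi=\Psi-h_\gamma+\Lambda|\cdot-X|^2$ satisfies
$$\psi(X)=-\rho^2,\qquad \psi(z)\le2\Lambda|z-X|^2 .$$
With $c_*=1/(2+4\Lambda)$, convexity gives
$$\Psi_j-\Psi\ge-\psi\ge\rho^2/2\quad\text{on }B_{c_*\rho}(X). \tag{4.2}$$
It also gives $\psi(z)\ge2\psi(X)-\psi(2X-z)$, and so
$$|\Psi(z)-h_\gamma(z)|\le2\rho^2+3\Lambda|z-X|^2 . \tag{4.3}$$

*Step 3: Covering.* By Vitali's lemma, choose a disjoint subfamily of the balls $B_{c_*\rho}(X)$, $\gamma\in\Gamma_j$, such that every ball meets a chosen ball of at least half its radius.

Suppose that $\gamma'\in\Gamma_j$ is assigned in this way to the chosen element $\gamma$. Then $\rho'\le2\rho$ and $|\Delta X|\le3\rho$. Applying (4.3) to both elements gives $|h_{\gamma'}-h_\gamma|\le C\rho^2$ on $B_\rho(X)$. It follows that $|\Delta\zeta|\le C\rho$ and $|\tau(\gamma,\gamma')|\le C\rho^2$. In the original coordinates,
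$$|\Delta t|\le C\rho,\qquad |\Delta b+e\cdot\Delta t|\le C\rho^2 .$$
All such points $\pi(\gamma')$ lie in a slab of volume $C\rho^{m+2}$. By (4.2),
$$|\pi(\Gamma_j)|\le C\sum_{\text{chosen}}\rho^{m+2}\le C\int_{B^*}\Big(\Psi_j-\Psi_{j-1}+\frac1l\Big),$$
where $B^*$ is a fixed ball. The sum over $j$ telescopes. ∎

### 4.2. Measures with few atoms

A critical point can have several nearest points that are arbitrarily close together. The next estimate is uniform in this situation, and accounts for the choice $k=2d+1$.

**Lemma 4.2 (Control by moments).** *Let $\nu$ be an $\mathbb R^d$-valued measure supported on at most $2d+2$ points of $\mathbb B$. For $v\in C^k(\mathbb B,\mathbb R^d)$,*
$$\Big|\int v\cdot d\nu\Big|\le C\|v\|_{C^k}\max_{|\alpha|\le k}\Big|\int p^\alpha\,d\nu(p)\Big|,$$
*where $C$ depends only on $\mathbb B$.*

*Proof.* List the points as $p_0,\dots,p_k$, with repetitions if necessary. The Kergin polynomial
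$$\sum_{j=0}^k\int_{\substack{s_i\ge0\\ s_1+\dots+s_j\le1}}D^jv\Big(p_0+\sum_{i=1}^j s_i(p_i-p_0)\Big)[p-p_0,\dots,p-p_{j-1}]\,ds$$
agrees with $v$ at these points [Ke, MM]. It has degree at most $k$, and its coefficients are bounded by $C\|v\|_{C^k}$. ∎

### 4.3. The main estimate

A *configuration* is a tuple $(g,\varepsilon,x,\lambda)$, where $g\in C^k(\mathbb B,\mathbb R^d)$, $\varepsilon>0$, $x\in\mathbb R^d$, and $\lambda$ is a probability measure on at most $d+1$ points of $\mathbb B$, such that $n=g-x$ satisfies
$$|n|=\varepsilon\ \text{ on }\operatorname{supp}\lambda,\qquad\int n\,d\lambda=0.$$
With the weak topology for $\lambda$, configurations form a separable metrisable space. By Carathéodory's theorem, $\varepsilon$ fails to be regular for $g(A)$ exactly when some configuration has $\operatorname{supp}\lambda\subset A$ and $|g-x|\ge\varepsilon$ on $A$.

**Proposition 4.3 (Critical configurations are rare).** *For every configuration there are an open neighbourhood $\mathcal U$, constants $\eta,C>0$, and a linear family $\Phi_\theta$, $\theta\in\mathbb R^{m+1}$, of polynomial maps with the following properties. Let $K\subset\mathbb B$ be compact and let $\hat g:K\to\mathbb R^d$ be continuous.*

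*(a) Let $(A_r)_{r\in\mathbb R}$ be an increasing family of subsets of $K$, and let $0<\delta\le\eta$. Consider the pairs $(\theta,r)$ with $|\theta|\le\eta$ for which some $(g,\varepsilon,x,\lambda)\in\mathcal U$ satisfies*
$$
\begin{gathered}
|g-\hat g-\Phi_\theta|\le\delta\ \text{ on }K,\qquad|\varepsilon-r|\le\delta,\\
\operatorname{supp}\lambda\subset A_{r+\delta},\qquad |g-x|\ge\varepsilon\ \text{ on }A_{r-\delta}.
\end{gathered}\tag{4.4}
$$
*These pairs form a set of outer measure at most $C\delta$.*

*(b) Fix $A\subset K$ and $\varepsilon>0$. For almost every $\theta$ with $|\theta|\le\eta$, no $(g,\varepsilon,x,\lambda)\in\mathcal U$ satisfies*
$$g=\hat g+\Phi_\theta\ \text{ on }K,\qquad\operatorname{supp}\lambda\subset A,\qquad|g-x|\ge\varepsilon\ \text{ on }A.$$

*Proof.* We attach a hyperplane in $\theta$-space to each configuration and verify the hypothesis of Lemma 4.1. Rescale the target so that the given configuration has $\varepsilon_0=1$. Put
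$$n_0=g_0-x_0,\qquad\Sigma=\int n_0n_0^{\mathsf T}\,d\lambda_0 .$$
In Steps 1–3, constants depend on this configuration but not on the small number $\eta$.

*Step 1: The perturbations.* The conformal vector field $V(a,y)=(a\cdot y)y-\frac12|y|^2a$ satisfies
$$
y\cdot V(a,y)=\tfrac12|y|^2\,a\cdot y,\qquad |V(a,y)|=\tfrac12|y|^2|a|,\qquad y\cdot D_yV(a,y)v=|y|^2\,a\cdot v. \tag{4.5}
$$
Choose polynomial maps $V_a$, linear in $a\in\mathbb R^d$, and a polynomial map $V_*$, such that
$$\|V_a-V(a,n_0)\|_{C^k}\le\eta|a|,\qquad\|V_*-n_0\|_{C^k}\le\eta .$$
Let $T_w$ be the general polynomial map of degree at most $k$, with coefficient vector $w$. Set
$$t=(w,a),\qquad\theta=(t,b),\qquad\Phi_\theta=T_w+V_a+bV_* .$$

For a configuration, put $\nu=n\lambda$ and define $J=(J_w,J_a,J_b)$ by
$$J\cdot\theta=\int\Phi_\theta\cdot d\nu .$$
Thus $J_w$ is the vector of moments of $\nu$ of order at most $k$. Let $\mathcal U$ consist of the configurations for which $n\in C^k$, $x$, $\varepsilon$, $J_w$ and $\int nn^{\mathsf T}d\lambda$ are at distance less than $\eta$ from their given values.

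For every configuration,
$$\int V(a,n)\cdot d\nu=0,\qquad\int n\cdot d\nu=\varepsilon^2 . \tag{4.6}$$
Hence $J_a=O(\eta)$ and $J_b=1+O(\eta)$ on $\mathcal U$. Define
$$e=(e_w,e_a)=(J_w,J_a)/J_b.$$

*Step 2: Comparing two configurations.* Take two configurations in $\mathcal U$ with measures supported in $K$. Suppose that they satisfy the first condition in (4.4), with parameters $|\theta|,|\theta'|\le\eta$ and $0\le\delta\le\eta$. Put
$$D=\Delta b+e\cdot\Delta t,\qquad\beta=\delta+|\Delta\varepsilon|,\qquad\mathcal R=\eta|\Delta\zeta|+|D|+\beta .$$
Write $\|\Delta n\|=\max_{\operatorname{supp}\lambda}|\Delta n|$. Each of $|\Delta\zeta|$, $|D|$, $\beta$ and $\|\Delta n\|$ is $O(\eta)$. We have
$$\Delta n=\Phi_{\Delta\theta}-\Delta x+O(\delta)\ \text{ on }K,\qquad\int\Delta n\cdot d\nu=J_bD+O(\delta). \tag{4.7}$$

Subtracting the second identities in (4.6) gives
$$\Delta(\varepsilon^2)=\int n'\cdot d\Delta\nu+\int\Delta n\cdot d\nu .$$
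By Lemma 4.2, applied to $n'-V_*$, the first integral is $\Delta J_b+O(\eta|\Delta J_w|)$. Hence
$$\Delta J_b=O(\eta|\Delta J_w|+|D|+\beta).$$
From $(J_w,J_a)=J_be$ we also have $\Delta(J_w,J_a)=\Delta e+O(\eta|\Delta e|+|\Delta J_b|)$. For small $\eta$, these two estimates yield
$$\Delta(J_w,J_a)=\Delta e+O(\mathcal R). \tag{4.8}$$

Next subtract the first identities in (4.6). For a unit vector $v$, Lemma 4.2 and (4.5) give
$$
\begin{aligned}
0&=\int V(v,n')\cdot d\Delta\nu+\int\big(V(v,n')-V(v,n)\big)\cdot n\,d\lambda\\
&=v\cdot\Delta J_a+\varepsilon^2\,v\cdot\int\Delta n\,d\lambda+O\big(\eta|\Delta J_w|+\|\Delta n\|^2\big).
\end{aligned}
$$
Together with (4.8), this shows that
$$\int\Delta n\,d\lambda=-\Delta e_a+O(\mathcal R+\eta\|\Delta n\|). \tag{4.9}$$

Since $e_a=O(\eta)$, we have $\Delta b=O(|\Delta w|+\mathcal R)$. Thus (4.7) becomes
$$\Delta n=V(\Delta a,n)-\Delta x+O(|\Delta w|+\mathcal R). \tag{4.10}$$
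The $\lambda$-average of $V(\Delta a,n)$ is $(\Sigma-\frac12)\Delta a+O(\eta|\Delta a|)$. Put
$$z=\Delta e_a+(\Sigma-\tfrac12)\Delta a,\qquad\mathcal E=|z|+|\Delta w|+\mathcal R .$$
Comparing the average of (4.10) with (4.9) gives $\Delta x=z+O(|\Delta w|+\mathcal R+\eta|\Delta x|)$. Therefore $\Delta x=O(\mathcal E)$, and
$$\Delta n=V(\Delta a,n)+O(\mathcal E)\quad\text{on }\operatorname{supp}\lambda . \tag{4.11}$$

*Step 3: The ordering inequality.* Suppose in addition that
$$|n'|\ge\varepsilon'\quad\text{on }\operatorname{supp}\lambda . \tag{4.12}$$
On $\operatorname{supp}\lambda$, consider
$$\phi=\tfrac12(|n'|^2-\varepsilon'^2)=n\cdot\Delta n+\tfrac12|\Delta n|^2+O(\beta).$$
For small $\eta$ we have $0\le\phi\le\frac12$, and hence $\phi\ge2\phi^2$. By (4.5) and (4.11),
$$\phi=\tfrac12\,n\cdot\Delta a+O(\mathcal E),\qquad|\Delta n|=\tfrac12|\Delta a|+O(\mathcal E).$$
Integrating $\phi\ge2\phi^2$ and using (4.7), we obtain
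$$J_bD\ge\tfrac12\Delta a\cdot\Sigma\Delta a-\tfrac18|\Delta a|^2-C\big(|\Delta a|\mathcal E+\mathcal E^2+\beta\big).$$
Now $C|\Delta a|\mathcal E\le\frac1{32}|\Delta a|^2+C'\mathcal E^2$, and $\mathcal R^2\le C(\eta^2|\Delta\zeta|^2+\eta|D|+\beta)$. Thus $D+C\eta|D|\ge y$, where
$$y=\tfrac12\Delta a\cdot\Sigma\Delta a-\tfrac5{32}|\Delta a|^2-C\big(|z|^2+|\Delta w|^2+\eta^2|\Delta\zeta|^2+\beta\big).$$
For small $\eta$ this implies $D\ge y-2C\eta|y|$, and $|y|=O(|\Delta\zeta|^2+\beta)$.

Finally, $\tau=D+\frac12\Delta e\cdot\Delta t$, and
$$\tfrac12\Delta e_a\cdot\Delta a=\tfrac12z\cdot\Delta a+\tfrac14|\Delta a|^2-\tfrac12\Delta a\cdot\Sigma\Delta a .$$
The terms $\Delta a\cdot\Sigma\Delta a$ cancel. Using $\frac12z\cdot\Delta a\ge-\frac1{32}|\Delta a|^2-2|z|^2$, we find a constant $C_0>0$, independent of $\eta$, such that
$$\tau(\gamma,\gamma')\ge Q(\Delta\zeta)-C_0\beta, \tag{4.13}$$
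where
$$Q(\zeta)=\tfrac1{16}|a|^2+\tfrac12e_w\cdot w-C_0\Big(|e_a+(\Sigma-\tfrac12)a|^2+|w|^2+\eta|\zeta|^2\Big).$$

The subspace
$$e_w=4C_0w,\qquad e_a=(\tfrac12-\Sigma)a$$
is the graph of a symmetric matrix, so it is Lagrangian. On this subspace,
$$Q=\tfrac1{16}|a|^2+C_0|w|^2-C_0\eta|\zeta|^2.$$
We now fix $\eta$ so small that this is positive definite.

*Step 4: Summation.* In (a), suppose that two configurations satisfy (4.4) with $r'\ge r+2\delta$. Then $A_{r+\delta}\subset A_{r'-\delta}$, so (4.12) holds. Moreover, $\beta\le3(r'-r)$. Replacing $b$ by $b+3C_0r$ therefore removes the error term in (4.13).

Let $\Gamma_j$ consist of all triples $(t,e,b+3C_0r)$ arising from (4.4) with $r\in[2j\delta,2(j+1)\delta)$. These sets are uniformly bounded, and only finitely many are nonempty. Lemma 4.1, applied separately to even and odd $j$, gives
$$\sum_j|\pi(\Gamma_j)|\le C.$$
The volume-preserving shear $(t,b,r)\mapsto(t,b+3C_0r,r)$ maps the set in (a) into
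$$\bigcup_j\pi(\Gamma_j)\times[2j\delta,2(j+1)\delta).$$
This proves (a).

In (b), condition (4.12) holds for every pair of configurations, and $\beta=0$. Let $\Gamma$ be the set of all resulting triples $(t,e,b)$. Taking $\Gamma_1=\dots=\Gamma_l=\Gamma$ in Lemma 4.1 gives $l\,|\pi(\Gamma)|\le C$ for every $l$. Hence $\pi(\Gamma)$ is null. ∎

## 5. Finitely Many Changes of Topology

In this section we combine Propositions 3.2 and 4.3. We first count the parameters at which a critical configuration can occur. We then show that the other parameters cause no change of type near a one-sided limit, even if the minimal sets jump there.

### 5.1. Counting critical parameters

We use the following form of Fubini's theorem. Let $\chi\in\mathcal X$, let $\Phi_\theta$ be a finite-dimensional linear family of polynomial maps, and let $\mathcal N$ be a measurable set of perturbations.

> **(F)** Suppose that, for almost every $(\omega,s)$, we have $(\omega+\chi\Phi_\theta,s)\notin\mathcal N$ for almost every $\theta$ in a fixed ball about $0$. Then $\mathcal N$ has probability zero.

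Indeed, adding $\chi\Phi_\theta$ translates finitely many of the coordinates $\xi_j$. By Fubini's theorem, $\mathcal N$ is null in the translated coordinate boxes along some sequence $\theta\to0$. These boxes cover the original one up to finitely many faces.

By Lindelöf's theorem, countably many of the neighbourhoods $\mathcal U$ in Proposition 4.3 cover all configurations. Fix such a cover. A *datum* $\mathfrak d=(S,W,K,\mathcal U)$ consists of a member $\mathcal U$ of this cover, rational compact sets $S,K$, and a rational open set $W$, with
$$\varnothing\ne S\subset\Omega,\qquad K\subset W\subset\Omega\setminus S.$$
There are countably many data.

Given a family, let $\mathcal T_{\mathfrak d}(\omega,s)$ be the set of $\mu$ for which there is a configuration $(g,\varepsilon,x,\lambda)\in\mathcal U$ with $(g,\varepsilon)=\sigma_\mu$ and
$$\operatorname{supp}\lambda\subset K\cap\{u_g\le\varepsilon\},\qquad|g-x|\ge\varepsilon\ \text{ on }K\cap\{u_g<\varepsilon\}. \tag{5.1}$$
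Both conditions are closed. The gap between the two sublevel sets will allow us to treat jumps. Neither this definition nor the next proof requires the pairs $\sigma_\mu$ to be systems.

**Proposition 5.1 (Finitely many critical parameters).** *Almost surely, $\mathcal T_{\mathfrak d}(\omega,s)$ is finite for every datum $\mathfrak d$.*

*Proof.* Fix $\mathfrak d$, and take $\Phi_\theta$ and $\eta$ from Proposition 4.3. Choose $\chi\in\mathcal X$ equal to $1$ on $K$ and supported in $W$. Fix $\omega$, and choose $L>0$ with
$$\|f_\mu-f_{\mu'}\|_{C^0}+|\varepsilon_\mu-\varepsilon_{\mu'}|\le L|\mu-\mu'|.$$
Divide $[0,1]$ into $l$ intervals of equal length. For one such interval $I$, choose $\mu_I\in I$ and put
$$\hat g=f_{\mu_I}+\omega,\qquad A_r=K\cap\{u_{\hat g}<r\},\qquad\delta=2L/l.$$

Suppose that $\mu\in I\cap\mathcal T_{\mathfrak d}(\omega+\chi\Phi_\theta,s)$, and let $g=f_\mu+\omega+\chi\Phi_\theta$. Since $\chi$ is supported in $W$, we have $u_g=u_{f_\mu+\omega}$. Hence (5.1) implies (4.4) with $r=\varepsilon_{\mu_I}+s$. For large $l$, Proposition 4.3(a) shows that the pairs $(\theta,s)$ for which such a $\mu$ exists have measure at most $C/l$.

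The cardinality of any subset of $[0,1]$ is at most the lower limit, as $l\to\infty$, of the number of intervals it meets. Fatou's lemma therefore gives
$$\int_{|\theta|\le\eta}\int_{\mathbb R}\#\mathcal T_{\mathfrak d}(\omega+\chi\Phi_\theta,s)\,ds\,d\theta\le C .$$
The assertion follows from (F) and the countability of the data. ∎

### 5.2. Proof of Theorem 1

Fix an admissible $(\omega,s)$ for which the conclusions of Propositions 2.4 and 5.1 hold. Absorb the perturbation into the notation, so that $\sigma_\mu=(f_\mu,\varepsilon_\mu)$.

By compactness of $[0,1]$, it suffices to show that on a small open interval on either side of any $\mu_0$, there are no critical points and the isotopy type is constant. The remaining regularity statements then follow from Lemma 2.1 and Fu's theorem. We treat the right side.

By Proposition 2.4, on some interval $(\mu_0,\mu_1)$ the minimal sets are $M^i_\mu=\overline{R_{\sigma_\mu}(q_i)}$ for fixed points $q_i$. As $\mu\downarrow\mu_0$, their union converges to an invariant set $N$ of $\sigma_{\mu_0}$.

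At each $\mu\in(\mu_0,\mu_1)$, the minimal sets have one-sided limits $M_\mu^{i,\pm}$, with union $M^\pm_\mu$. These limits are invariant for $\sigma_\mu$ and, for each sign, pairwise disjoint. The strict inequality in (2.1) gives $M^i_\mu\subset M_\mu^{i,\pm}$. Also, $M^\pm_\mu\to N$ as $\mu\downarrow\mu_0$.

Call $\mu$ *exceptional* if, for one of the signs, there is a compact set $A$ with
$$M_\mu\subset A\subset M^\pm_\mu$$
such that $\varepsilon_\mu$ is not regular for $f_\mu(A)$.

*Step 1: Exceptional parameters do not accumulate at $\mu_0$.* Suppose that exceptional parameters $\mu_j$ decrease to $\mu_0$. Take corresponding sets $A_j$ and configurations $(f_{\mu_j},\varepsilon_{\mu_j},x_j,\lambda_j)$. Then $A_j\to N$. Along a subsequence, the configurations converge to a configuration whose centre $x$ belongs to $Z(N)$.

Choose a member $\mathcal U$ of the cover containing this limit. Choose $S,W$ from Proposition 3.2, applied to $N$, and a rational compact set $K$ with $P_x\subset\operatorname{int}K\subset K\subset W$. Every accumulation point of the sets $\operatorname{supp}\lambda_j$ lies in $P_x$. Hence $\operatorname{supp}\lambda_j\subset K$ for large $j$.

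Identity (3.1) holds for all $\mu>\mu_0$ close to $\mu_0$. By continuity of $u$, it gives
$$\{u_{f_\mu}<\varepsilon_\mu\}\subset M_\mu,\qquad M^\pm_\mu\cap W\subset\{u_{f_\mu}\le\varepsilon_\mu\}.$$
Thus (5.1) holds at $\mu_j$ for all large $j$. This contradicts the finiteness of $\mathcal T_{\mathfrak d}$ for $\mathfrak d=(S,W,K,\mathcal U)$.

After decreasing $\mu_1$, we may assume that $(\mu_0,\mu_1)$ contains no exceptional parameters. In particular, $M_\mu$ has no critical points there.

*Step 2: Interpolating across a jump.* Decrease $\mu_1$ further, so that $f_\mu(M^\pm_\mu)$ lies within distance $\varepsilon_\mu$ of $f_\mu(M_\mu)$. Then $f_\mu(M^\pm_\mu)\subset M_\mu$. Fix $\mu$ and a sign, and define
$$A^t=M_\mu\cup\big(f_\mu(M^\pm_\mu)\big)_t,\qquad0\le t\le\varepsilon_\mu .$$
This is a continuous, increasing path from $M_\mu$ to $M^\pm_\mu$. Since $\mu$ is not exceptional, $\varepsilon_\mu$ is regular for every $f_\mu(A^t)$.

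By Lemma 2.1, a finite succession of small isotopies along the sets $F(A^t)$ carries $F(M_\mu)=M_\mu$ onto $F(M^\pm_\mu)=M^\pm_\mu$. It carries $M^i_\mu$ onto $M_\mu^{i,\pm}$, because all the sets $F(A^t)$ lie in the disjoint union of the compact sets $M_\mu^{i,\pm}$.

Another application of Lemma 2.1 carries the sets $M_\mu^{i,\pm}$ onto the sets $M^i_{\mu'}$, for $\mu'$ close to $\mu$ on the corresponding side. The isotopy type is therefore locally constant on $(\mu_0,\mu_1)$, and hence constant. ∎

**Example 5.2 (Changes of type cannot be perturbed away).** Let $d=2$, $\Omega=\overline{B_4(0)}$ and $\varepsilon=1$. For small $\alpha>0$, consider the family
$$f_\rho(p)=(\rho+\alpha p_2)(\cos4p_1,\sin4p_1),\qquad\tfrac12\le\rho\le2.$$
Every invariant set contains a unit disc, so its image is within Hausdorff distance $4\alpha$ of the circle of radius $\rho$. By Lemma 2.1, $M$ is a topological disc for $\rho=\frac12$ and an annulus for $\rho=2$. The same holds after any small perturbation, so $\mathcal B$ is nonempty.

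## 6. Exceptional Parameters and Stability

In this section we describe the sets $M_\mu$ at the remaining parameters and deduce the density of stability. The main additional point is that two different critical points can be moved independently.

### 6.1. Proof of Theorem 2

Part 1 follows from Lemma 2.3 and Proposition 2.4.

*Part 2.* Suppose that $M_\mu$ has two critical points $x\ne x'$, and write $(g,\varepsilon)=\sigma_\mu$. Choose $S,W$ from Proposition 3.2 with $N=M_\mu$. By Lemma 3.1, the sets $P_x$ and $P_{x'}$ have disjoint rational compact neighbourhoods $K,K'\subset W$. Put
$$A'=\overline{\operatorname{int}K'\cap\{u_g<\varepsilon\}}.$$
By (3.1), $P_{x'}\subset A'\subset M_\mu$. Thus there are data $\mathfrak d=(S,W,K,\mathcal U)$ and $\mathfrak d'=(S,W,K',\mathcal U')$ such that:

- (i) $\mu\in\mathcal T_{\mathfrak d}(\omega,s)$;
- (ii) some $(g,\varepsilon,x',\lambda')\in\mathcal U'$ has $\operatorname{supp}\lambda'\subset A'$ and $|g-x'|\ge\varepsilon$ on $A'$.

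It suffices to show, for each fixed pair of such data, that almost surely no $\mu$ satisfies both (i) and (ii).

Let $\Phi'_\theta$ be the polynomial family belonging to $\mathcal U'$. Choose $\chi'\in\mathcal X$ equal to $1$ on $K'$ and supported in $W\setminus K$, and put $\omega_\theta=\omega+\chi'\Phi'_\theta$. Varying $\theta$ changes none of $u_g$, $A'$ and $g|_K$.

Since $\mathcal U$ is open, any $\mu\in\mathcal T_{\mathfrak d}(\omega_\theta,s)$ remains in this set under small changes of $\theta$. Hence
$$\mathcal T^*=\bigcup_\theta\mathcal T_{\mathfrak d}(\omega_\theta,s)$$
equals the union over rational $\theta$. By Proposition 5.1, applied to the maps $f_\mu+\chi'\Phi'_\theta$, it is almost surely countable.

For each $\mu\in\mathcal T^*$, Proposition 4.3(b) shows that (ii) holds only for a null set of small $\theta$. So for almost every small $\theta$, no parameter satisfies both conditions. Part 2 now follows from (F).

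*Part 3.* Write $E=g(M_\mu)$. Let $V_1,\dots,V_l$ be bounded components of $\{d_E>\varepsilon\}$ whose closures miss $Z(M_\mu)$. By the local form of Lemma 2.1, the sets $\overline{V_i}$ have disjoint bounded open neighbourhoods $O_i$ with $d_E<\varepsilon$ on $\partial O_i$.

Let $\mu'$ tend to $\mu$ from a side on which $M_\mu$ is continuous. Eventually $M_{\mu'}$ contains every $\partial O_i$ and omits a point of every $V_i$. Its complement then has at least $l$ components. By Theorem 1, the number of these components is a finite constant on a small interval on that side. This bounds $l$.

Finally, let $d=2$ and suppose that $x$ is a chain singularity. Then $x$ is critical. By [LRT, Proposition 4.2(ii) and its proof], infinitely many components of the complement converge to $x$, and their closures do not contain $x$. Since $Z(M_\mu)=\{x\}$ by part 2, this contradicts part 3. ∎

### 6.2. Proof of Theorem 3

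*Part 1.* Apply Theorem 1 with $f_\mu=f$ and with $\varepsilon_\mu$ running linearly through an interval slightly larger than $I$. Do this for a sequence of such intervals decreasing to $I$. If $(f+\omega,\varepsilon)$ is a system for all $\varepsilon\in I$, then $(\omega,s)$ is admissible for one of these families for all small $s$. By Fubini's theorem, for almost every such $\omega$ the conclusion holds for arbitrarily small $s$. The shifted interval then contains $I$.

*Part 2.* Openness is immediate from the definition. For density, we may assume that $f$ is smooth on $\mathbb R^d$. Arbitrarily small perturbations have positive probability. Applying Theorem 1 to the constant family, we find arbitrarily small $(\omega,s)$ such that $M(f+\omega,\varepsilon+s)$ has no critical points and
$$c_{f+\omega}(q,q')\ne\varepsilon+s\qquad(q,q'\in\mathcal D).$$
By Lemma 2.3, the minimal sets are continuous at this system with respect to $C^0\times\mathbb R$. By Lemma 2.1, the system is stable.

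To restore the radius, put $c=\varepsilon/(\varepsilon+s)$ and
$$\tilde f(p)=c\,(f+\omega)(p/c).$$
By conjugacy, $(\tilde f,\varepsilon)$ is stable on $c\Omega$. For all pairs close to $(f,\varepsilon)$ and all $c$ close to $1$, we have $F(\Omega\cup c\Omega)\subset\Omega\cap c\Omega$. The two regions thus contain the same minimal sets, so $(\tilde f,\varepsilon)$ is stable on $\Omega$. Since $\tilde f\to f$ in $C^r$ as $(\omega,s)\to0$, stability is dense. ∎
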